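\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{{\bf i}}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Hydrodynamics of a spin-1/2 particle in a magnetic field:\\
the Schr\"odinger-Pauli equation without a quantization postulate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The modified Navier-Stokes equation with the Lorentz force, together with transport equations for density and spin, leads locally to the Schr\"odinger-Pauli equation wherever the density is positive. In the presence of nodes one normally has to postulate that the circulation is quantized. We prove that for smooth flows this postulate is superfluous. Let the densities of mass, momentum and spin, and the viscous force if there is one, be infinitely differentiable, and let the density have at no instant a zero of infinite order. Then, in a simply connected domain, the flow comes from a smooth single-valued solution of the Schr\"odinger-Pauli equation, unique up to a constant phase. The smooth electromagnetic field, the spin texture and the shape of the nodal set are arbitrary. Quantization of circulation follows, as does uniqueness for the inviscid initial value problem in bounded potentials. The statement becomes false if only finitely many derivatives are required, or if zeros of infinite order are admitted.
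\end{abstract}

\section{Introduction}\label{sec1}

This article takes up the work of Sbitnev~\cite{Sbitnev} on a particle of spin-1/2 in a superfluid medium. There a Schr\"odinger-Pauli equation with an additional viscous potential was obtained from a modified Navier-Stokes equation and an extended continuity equation. The derivation uses a polar form of the wave function in which the spinor does not depend on position and the action $S$ is given in advance. It therefore covers neither spin textures nor vortices around nodes, the points where the density $\rho$ vanishes.

The equations for spin textures go back to Takabayasi~\cite{Tak55} and to Bohm, Schiller and Tiomno~\cite{BST}. The difficulty lies in the nodes. Takabayasi~\cite{Tak52} and Wallstrom~\cite{Wal1} observed that the fluid equations allow any circulation around a node, whereas a wave function allows only quantized values. Wallstrom~\cite{Wal2} also found that nodes can destroy uniqueness of the evolution. The resulting question, under which conditions the two descriptions are equivalent, is reviewed in~\cite{RP}.

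The closest results known to us are the following. For spin-1/2, Sato and Yamada~\cite{SY} recover the spinor when $\rho$ is strictly positive, the initial data come from a spinor, and the fluid solution is assumed unique. For scalar wave functions with noncritical zeros, Khesin and Modin~\cite{KM} identify the quantization condition with membership in the image of a momentum map. Their description breaks down when the nodal set changes its topology. States of finite energy are lifted to wave functions in one dimension in~\cite{AMZ}, and in any dimension under a generalized circulation condition in~\cite{Bianchini}. The idea that regularity at the nodes may replace the postulate was advanced by Schmelzer~\cite{Schmelzer}. He requires $0<\nabla^2\rho<\infty$ there and considers scalar vortices in general position, which gives the winding numbers $\pm1$ only.

Here we prove the equivalence with no circulation condition, no positivity of the density and no general position. We require only that the fluid densities be smooth and that $\rho$ vanish to finite order in space. Multiple vortices, nodal surfaces, and the creation and reconnection of vortex lines are all admitted.

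Five sections follow. Sec.~\ref{sec2} sets out the fluid equations and constructs the spinor locally, away from the nodes. Sec.~\ref{sec3} contains the main new step, an estimate of all derivatives of this possibly many-valued spinor near the nodes. From it we get the Schr\"odinger-Pauli equation on the whole domain in Sec.~\ref{sec4}. Sec.~\ref{sec5} deduces quantization and uniqueness and shows by examples that the hypotheses are needed. Sec.~\ref{sec6} concludes.

\section{The Navier-Stokes equation for a fluid with spin}\label{sec2}

Let $\Omega=I\times D$, where $I$ is an open time interval and $D\subset\mathbb R^3$ is a simply connected domain. Throughout, smooth means $C^\infty$. The potentials $\vec A,\phi,U$ are smooth on $\Omega$, and $\vec E=-\nabla\phi-\partial_t\vec A$, $\vec B=\nabla\times\vec A$. Finitely many fixed Coulomb centers may be left out of $D$, since this keeps $D$ simply connected.

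A flow consists of a density $\rho\ge0$ on $\Omega$ and of a velocity $\vec v$ and a unit spin vector $\vec n$ on $\Omega_+=\{\rho>0\}$. We write $D_t=\partial_t+\vec v\cdot\nabla$ and sum over repeated spatial indices. The equations, imposed on $\Omega_+$ only, are
\begin{gather}
mD_t\vec v=e(\vec E+\vec v\times\vec B)-\nabla(U+Q)+\mu n_k\nabla B_k
-\frac{\hbar^2}{4m\rho}\partial_j(\rho\,\partial_jn_k\nabla n_k)+\vec f_\nu,\label{NS}\\
\partial_t\rho+\nabla\cdot(\rho\vec v)=0,\label{cont}\\
D_t\vec n=\frac2\hbar\,\vec n\times\vec h,\qquad
\vec h=\mu\vec B+\frac{\hbar^2}{4m\rho}\partial_j(\rho\,\partial_j\vec n),\label{spin}\\
m(\partial_iv_j-\partial_jv_i)+e\,\epsilon_{ijk}B_k=\frac\hbar2\,\vec n\cdot(\partial_i\vec n\times\partial_j\vec n).\label{MH}
\end{gather}
Here $m,e,\mu$ are the mass, charge and magnetic moment, $Q=-\hbar^2\nabla^2\sqrt\rho/(2m\sqrt\rho)$ is the quantum potential, and $\vec f_\nu=m\nu(t)\nabla^2\vec v$ is the viscous force of~\cite{Sbitnev}. For $\nu=0$ this is Takabayasi's system. The local law~(\ref{MH}) is also known as the Mermin-Ho relation~\cite{MerminHo}. For uniform $\vec n$ it reduces to the relation $m\nabla\times\vec v=-e\vec B$ used in~\cite{Sbitnev}.

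We call a solution of (\ref{NS})--(\ref{MH}) a \emph{regular flow} if
\begin{itemize}
\item[(R1)] $\rho$ is smooth on $\Omega$, and $\rho\vec v$, $\rho\vec n$, $\vec f_\nu$ extend smoothly to $\Omega$;
\item[(R2)] at every point of $\Omega$ some spatial derivative $\partial_x^\beta\rho$, $|\beta|\ge0$, is nonzero.
\end{itemize}
The fields $\vec v$, $\vec n$, $Q$ may be singular at the nodes. By (R2) the set $\Omega_+$ is dense.

\subsection{The spinor away from the nodes}\label{sec21}

We need the classical local correspondence in a precise form. Put
\[
\hat H=\frac1{2m}(-\ii\hbar\nabla-e\vec A)^2+e\phi+U-\mu\,\vec\sigma\cdot\vec B,
\]
where $\vec\sigma$ are the Pauli matrices. A spinor $\Psi$ \emph{represents} the flow if
\begin{equation}\label{fields}
\rho=\Psi^\dagger\Psi,\qquad \rho\vec n=\Psi^\dagger\vec\sigma\Psi,\qquad
m\rho\vec v={\rm Re}\,\Psi^\dagger(-\ii\hbar\nabla-e\vec A)\Psi .
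\end{equation}
On a space-time ball in $\Omega_+$ choose a smooth unit spinor $\chi$ with $\chi\chi^\dagger=(1+\vec n\cdot\vec\sigma)/2$, and set $a_i=-\ii\chi^\dagger\partial_i\chi$. Differentiation gives
\begin{equation}\label{berry}
\partial_i\chi=\bigl(\ii a_i+\tfrac12\partial_i\vec n\cdot\vec\sigma\bigr)\chi,\qquad
\partial_ia_j-\partial_ja_i=\tfrac12\,\vec n\cdot(\partial_i\vec n\times\partial_j\vec n),
\end{equation}
where the indices may also stand for $t$. By~(\ref{MH}) the field $m\vec v+e\vec A-\hbar\vec a$ is curl-free, so a change of the phase of $\chi$ makes it zero. Then $\Psi=\sqrt\rho\,\chi$ satisfies~(\ref{fields}), and
\[
(-\ii\hbar\partial_j-eA_j)\Psi=\Bigl(mv_j-\frac{\ii\hbar}2\bigl(\partial_j\ln\rho+\partial_j\vec n\cdot\vec\sigma\bigr)\Bigr)\Psi .
\]
We apply this formula twice, and use $(\vec h\cdot\vec\sigma)\chi=(\vec h\cdot\vec n+\ii(\vec h\times\vec n)\cdot\vec\sigma)\chi$ and $\vec h\cdot\vec n=\mu\vec n\cdot\vec B-\hbar^2|\nabla\vec n|^2/4m$. The result is
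\begin{equation}\label{ident}
(\ii\hbar\partial_t-\hat H)\Psi=\Bigl[\frac{\ii\hbar}{2\rho}\bigl(\partial_t\rho+\nabla\cdot(\rho\vec v)\bigr)-\mathcal E
+\frac{\ii\hbar}2\Bigl(D_t\vec n-\frac2\hbar\vec n\times\vec h\Bigr)\cdot\vec\sigma\Bigr]\Psi,
\end{equation}
where
\[
\mathcal E=\hbar a_t+\frac{mv^2}2+e\phi+U+Q-\mu\vec n\cdot\vec B+\frac{\hbar^2}{8m}|\nabla\vec n|^2 .
\]
From (\ref{MH}) and (\ref{berry}) we find
\[
\partial_i\Bigl(\hbar a_t+\frac{mv^2}2+e\phi\Bigr)=mD_tv_i-e(\vec E+\vec v\times\vec B)_i+\frac\hbar2\vec n\cdot(\partial_i\vec n\times D_t\vec n).
\]
By~(\ref{spin}) the last term equals $\vec h\cdot\partial_i\vec n$. Adding the gradients of the remaining terms of $\mathcal E$, we see that Eq.~(\ref{NS}) says exactly
\begin{equation}\label{gradE}
\nabla\mathcal E=\vec f_\nu .
\end{equation}

Thus $\vec f_\nu$ is curl-free on $\Omega_+$, and by density on $\Omega$. We fix a smooth $W$ on $\Omega$ with $\vec f_\nu=-\nabla W$, taking $W=0$ if $\nu=0$. On our ball $\mathcal E+W$ depends on $t$ only, and a time-dependent phase factor in $\chi$ makes it zero. Then $\ii\hbar\partial_t\Psi=(\hat H+W)\Psi$.

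Two such spinors on a ball differ by a phase factor, which is independent of position by~(\ref{fields}) and of time by the equation. We call these local spinors \emph{branches}. So far nothing prevents a branch from acquiring a phase when it is carried around a node.

\section{Behavior of the flow near the nodes}\label{sec3}

After rescaling time, the branches satisfy
\begin{equation}\label{eq}
\ii\partial_t\Psi+\nabla^2\Psi=b_j\partial_j\Psi+b_0\Psi ,
\end{equation}
with matrices $b_j,b_0$ smooth on $\Omega$. By (R1) the quantities
\[
\Gamma=\Psi\Psi^\dagger=\tfrac12(\rho+\rho\vec n\cdot\vec\sigma),\qquad
J_j=\Psi^\dagger\partial_j\Psi=\tfrac12\partial_j\rho+\ii\rho(mv_j+eA_j)/\hbar
\]
are smooth on $\Omega$. From now on we use only~(\ref{eq}), the smoothness of $\Gamma$ and $J_j$, and (R2). Accordingly, $x$ may range over a domain of any dimension $d$, and $\Psi$ may have any finite number of components $\Psi_l$.

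Applying $\partial_j\Gamma$ to $\Psi$ gives
\begin{equation}\label{first}
\rho\,\partial_j\Psi=(\partial_j\Gamma-\bar J_j)\Psi .
\end{equation}
Together with~(\ref{eq}) this shows that, for every space-time multi-index $\alpha$,
\begin{equation}\label{mero}
\partial^\alpha\Psi=\rho^{-N_\alpha}Y_\alpha\Psi
\end{equation}
with an integer $N_\alpha\ge0$ and a matrix $Y_\alpha$ smooth on $\Omega$. The modulus $|\partial^\alpha\Psi|$ does not depend on the branch. The aim of this section is the estimate
\begin{equation}\label{main}
\sup_{C\cap\Omega_+}\rho^{\delta}\,|\partial^\alpha\Psi|<\infty
\quad\text{for all compact $C\subset\Omega$, all $\alpha$ and all $\delta>0$.}
\end{equation}

The guiding observation is the classical identity $\nabla^{2j}|\psi|^2=2^j|\nabla^j\psi|^2$ for harmonic $\psi$. It bounds every derivative of $\psi$ by derivatives of the density, whether or not $\psi$ is single-valued. We have to show that the term $\ii\partial_t\Psi$ does not spoil this mechanism at any scale.

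By~(\ref{eq}) it suffices to treat spatial $\alpha$. Suppose that~(\ref{main}) fails. Then there are points $p_\ell\in C\cap\Omega_+$ with
\begin{equation}\label{bad}
\varepsilon_\ell=\rho(p_\ell)\to0,\qquad |\partial_x^\alpha\Psi(p_\ell)|\ge\varepsilon_\ell^{-\delta}.
\end{equation}
We derive a contradiction.

\subsection{Asymptotic representation}\label{sec31}

To keep exact track of powers of $\varepsilon_\ell$ we use Robinson's field of asymptotic numbers. Fix a free ultrafilter on the indices $\ell$. For a complex sequence $z=(z_\ell)$ put
\[
\|z\|=\lim|z_\ell|^{1/\ln(1/\varepsilon_\ell)},
\]
the limit being taken along the ultrafilter. Thus $\|\varepsilon^s\|=\exp(-s)$, and nonzero constants have norm 1.

The sequences of finite norm, modulo those of norm zero, form a field $\K$. Its norm is multiplicative and satisfies $\|z+z'\|\le\max(\|z\|,\|z'\|)$. The field is complete, and $\K=\K_R(\ii)$, where the real subfield $\K_R$ is real closed~\cite{LR,Lux}. Let $\OO=\{\|z\|\le1\}$ and $\F=\OO/\{\|z\|<1\}=\F_R(\ii)$. The field $\F_R$ is real closed, being the residue field of a convex valuation ring of a real closed field~\cite{CD}.

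The Taylor series at the points $p_\ell$ of a function smooth on $\Omega$ define one formal series in $\OO[[t,x]]$. By~(\ref{mero}), the Taylor series of branches at $p_\ell$ define series $\Psi_l\in\K[[t,x]]$. We keep the same letters, and (\ref{eq})--(\ref{mero}) remain valid. We have $0<\|\rho(0)\|<1$. By (R2) and compactness, $\|\partial_x^\beta\rho(0)\|=1$ for some $\beta$, whose order we call $\kappa\ge1$. To contradict~(\ref{bad}) it is enough to prove
\begin{equation}\label{goal}
\|\partial_x^\alpha\Psi_l(0)\|\le1\quad\text{for all $\alpha$ and $l$.}
\end{equation}

We measure series by Gauss norms, as in the theory of non-archimedean differential equations~\cite{Kedlaya}. A \emph{box} $X=(q;T,R)$ has a center $q=(q_0,q')\in\K_R^{1+d}$, whose coordinates have norm less than 1, and radii $T,R\in(0,1)$. A series $f\in\OO[[t,x]]$ can be re-expanded as $\sum f_{a\beta}(t-q_0)^a(x-q')^\beta$ with $f_{a\beta}\in\OO$. Put
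\[
\|f\|_X=\max\|f_{a\beta}\|\,T^aR^{|\beta|}.
\]
This norm is multiplicative and extends to the fraction field $\mathcal M$ of $\OO[[t,x]]$. For vectors we take the largest norm of a component. For $f\in\OO[[t,x]]$ and $F\in\mathcal M$ we have
\begin{equation}\label{gauss}
\|f\|_X\le1,\quad\|\rho\|_X\ge R^\kappa,\quad
\|\partial_tF\|_X\le\frac{\|F\|_X}T,\quad\|\nabla F\|_X\le\frac{\|F\|_X}R .
\end{equation}
For fixed $q$ and $F\ne0$, the norm $\|F\|_X$ is locally a quotient of maxima of finitely many monomials in $T,R$. In particular it is continuous in the radii.

Choose $\tau,\lambda\in\K_R$ of norms $T,R$ and make the substitution $(t,x)\mapsto(q_0+\tau t,q'+\lambda x)$. The coefficients of a series then tend to zero. If $\|F\|_X\le1$, write $F$ as a quotient whose denominator has norm 1, and reduce all coefficients to $\F$. This gives a rational function $[F]\in\F(t,x)$. The map $F\mapsto[F]$ is a ring homomorphism with kernel $\{\|F\|_X<1\}$. It commutes with complex conjugation and turns $\tau\partial_t,\lambda\nabla$ into $\partial_t,\nabla$. The \emph{leading part} of $F\ne0$ on $X$ is $\tilde F=[F/c]$, where $c\in\K_R$ and $\|c\|=\|F\|_X$.

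The leading part determines what happens in slightly smaller boxes. Take a point $\tilde q\in\F_R^{1+d}$ with a real representative $\hat q$. Give the displacements from $\tilde q$ in time and space the weights $a,b\ge0$. Let $\tilde F_*$ be the quotient of the lowest-weight parts of the numerator and denominator of $\tilde F$, and let $w$ be its weight. Put $X_\theta=(q+(\tau\hat q_0,\lambda\hat q');\theta^aT,\theta^bR)$. Then, for $\theta<1$ close to 1,
\begin{equation}\label{zoom}
\|F\|_{X_\theta}=\theta^w\|F\|_X,\quad\text{and the leading part of $F$ on $X_\theta$ is $\tilde F_*$.}
\end{equation}
It suffices to check this for one series of norm 1, rescaled and re-expanded at $\hat q$. Finitely many of its coefficients have norm 1, and they make up the leading part. The others have norm at most some $\eta<1$. Hence~(\ref{zoom}) holds as soon as $\theta^w>\eta$. For a single series with $w=0$ it holds for all $\theta\in(0,1)$.

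Finally we extend the norm to the spinor. Some component, say $\Psi_1$, is nonzero, and $\Psi_l=(\Gamma_{l1}/\Gamma_{11})\Psi_1$. By~(\ref{mero}) the line $\mathcal L=\mathcal M\Psi_1$ contains all $\Psi_l$ and is closed under differentiation. For $\psi,\psi'\in\mathcal L$ we have $\psi\bar\psi'\in\mathcal M$. Put $\|\psi\|_X=\|\psi\bar\psi\|_X^{1/2}$. Then
\begin{equation}\label{pos}
\|F\psi\|_X=\|F\|_X\|\psi\|_X,\quad \|\psi\bar\psi'\|_X=\|\psi\|_X\|\psi'\|_X,\quad
\Bigl\|\sum_i\psi_i\bar\psi_i\Bigr\|_X=\max_i\|\psi_i\|_X^2 .
\end{equation}
For the last equality, divide the finite sum by its largest term and reduce. The result is 1 plus a sum of squares in $\F_R(t,x)$, which is not zero. In particular $\|\Psi_l\|_X\le1$.

\subsection{Bounds on the velocity and the frequency}\label{sec32}

For $0\ne\psi\in\mathcal L$ put $\omega_0=\partial_t\psi/\psi$ and $\omega=\nabla\psi/\psi$, and define
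\[
V(X)=\max(1/R,\|\omega\|_X),\qquad\Lambda(X)=\max(1/T,\|\omega_0\|_X).
\]
By~(\ref{gauss}) these numbers do not depend on the choice of $\psi$. Taking for $\psi$ the largest component of $\Psi$, we get from (\ref{first}) and (\ref{eq})
\begin{equation}\label{crude}
V\le R^{-\kappa},\qquad\Lambda\le\max(1/T,V^2).
\end{equation}

\begin{lemma}\label{L1}
If $T<R^2$, then $V(X)<R/T$.
\end{lemma}

\begin{proof}
Fix $q$ and $V_0>1$, and consider the boxes $X_R=(q;R/V_0,R)$ with $1/V_0<R<1$. We must show that $V(X_R)<V_0$. By~(\ref{crude}) this holds for $R$ near 1. It therefore suffices to prove that the closed set $\{R:V(X_R)=V_0\}$ is also open, for then it is empty.

Let $R$ belong to this set, and let $\psi$ be the largest component of $\Psi$ on $X_R$. Then $g=\psi\bar\psi$ lies in $\OO[[t,x]]$, so its leading part $\tilde g$ is a nonzero polynomial. Write $\omega_0=\partial_tg/2g+\ii u_0$ and $\omega=\nabla g/2g+\ii u$. The form $u_0dt+u\cdot dx$ is real and closed, and $\|u\|=V_0$ because $1/R<V_0$.

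By~(\ref{eq}), $\|\ii\omega_0+\nabla\cdot\omega+\omega\cdot\omega\|\le V_0$. The real and imaginary parts give
\[
\|u_0+u\cdot u\|\le\max(R^{-2},V_0)<V_0^2,\qquad
\|\partial_tg+2\nabla\cdot(gu)\|\le V_0\|g\|<\|g\|/T .
\]
Put $\tilde u=[\tau u/\lambda]$, $\mathcal D=\partial_t+2\tilde u\cdot\nabla$ and $Z=2\nabla\tilde u$. The matrix $Z$ is symmetric, and reduction yields the equations of a pressureless fluid:
\[
\mathcal D\tilde u=0,\qquad\mathcal DZ=-Z^2,\qquad\mathcal D\tilde g=-\tilde g\,{\rm tr}\,Z .
\]
The homomorphism $\exp(s\mathcal D):\F_R(t,x)\to\F_R(t,x)[[s]]$ sends $t$, $x$, $Z$ to $t+s$, $x+2s\tilde u$, $Z(1+sZ)^{-1}$. The last equation thus integrates to
\[
\tilde g(t+s,x+2s\tilde u)\,\det(1+sZ)=\tilde g(t,x).
\]
Both factors on the left are polynomials in $s$, so $\det(1+sZ)=1$. Hence $\sum Z_{ij}^2={\rm tr}\,Z^2=0$, so $Z=0$ and $\tilde u$ is constant.

This means that $\|\omega-\ii c\|<V_0$ for a constant vector $c$ of norm $V_0$. The strict inequality persists for nearby $R$, and it forces $V(X_R)=V_0$ there.
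\end{proof}

\begin{lemma}\label{L2}
If $T\ge R^2$, then $V(X)=1/R$ and $\Lambda(X)=1/T$.
\end{lemma}

\begin{proof}
For $T=R^2$ this follows from Lemma~\ref{L1}, continuity and~(\ref{crude}).

Let $T>R^2$. Write the nonzero components of $\omega$ as quotients of series. Choose $\tilde t\in\F_R$ such that none of the leading parts of these series vanishes identically on $t=\tilde t$. Apply~(\ref{zoom}) to each series at $(\tilde t,0)$ with weights $(1,0)$. Since $w=0$, the norm $\|\omega\|_{X_\theta}$ is the same for all $\theta\in(0,1]$. At $\theta=R^2/T$ it is at most $1/R$. So $V(X)=1/R$.

Consequently $\|\nabla\omega_0\|=\|\partial_t\omega\|\le1/(TR)$. Fix $q$ and $T$, and let $R$ vary in $(0,\sqrt T\,]$. Wherever $\|\omega_0\|>1/T$, the leading part of $\omega_0$ is independent of $x$. There is then $F_0\in\K(t)$ with $\|\omega_0-F_0\|<\|F_0\|$. The norm of $F_0$ does not depend on $R$, so $\|\omega_0\|$ is locally constant there. A value greater than $1/T$ would therefore persist up to $R=\sqrt T$, where it is impossible.
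\end{proof}

\subsection{Iterated Laplacians of the density}\label{sec33}

\begin{lemma}\label{L3}
If $T\ge R^2$, then $\|\partial_x^\beta\Psi_l\|_X\le T^{-|\beta|/2}$ for all $\beta$ and $l$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{lap}
\nabla^{2j}\rho=2^j\sum_{l,i_1,\dots,i_j}|\partial_{i_1}\cdots\partial_{i_j}\Psi_l|^2
+\sum f\,\partial_t^a\partial_x^\beta\Psi_l\;\overline{\partial_t^{a'}\partial_x^{\beta'}\Psi_{l'}},
\end{equation}
where the second sum is finite, $f\in\OO[[t,x]]$, and in each of its terms
\[
a+a'+\max(|\beta|,|\beta'|)\le j,\qquad|\beta|+|\beta'|\le2j-1 .
\]
To pass from $j$ to $j+1$, apply $\nabla^2$ and use~(\ref{eq}) whenever the whole Laplacian falls on one spinor factor. The first of the two counts grows by at most 1. So does the second, except when one derivative falls on each spinor factor, in which case it grows by 2. In the first sum this exceptional case produces the first sum for $j+1$. This proves~(\ref{lap}).

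Let $M_j$ be the maximum of $T^{|\beta|/2}\|\partial_x^\beta\Psi_l\|_X$ over $|\beta|\le j$ and all $l$. By Lemma~\ref{L2} a time derivative increases the norm by a factor of at most $1/T$. So each term of the second sum has norm at most $T^{-j}M_jM_{j-1}$. Also $\|\nabla^{2j}\rho\|_X\le1$ and $M_0\le1$. If $M_{j-1}\le1<M_j$, then (\ref{pos}) and (\ref{lap}) give $M_j^2\le\max(T^j,M_jM_{j-1})\le M_j$, a contradiction.
\end{proof}

Thus for $T>R^2$ high spatial derivatives grow more slowly than the powers of $1/R$ that a singularity in the box would produce. To use this we must know that a singularity is visible from a real point.

\subsection{Real points of characteristic surfaces}\label{sec34}

In this subsection and the next, homogeneity in $(t,x)$ refers to weight 2 for $t$ and weight 1 for $x$.

\begin{lemma}\label{L4}
Let $P\in\F[t,x]$ be irreducible, homogeneous and not a multiple of $t$. If $P$ divides $\nabla P\cdot\nabla P$, then $P$ has a zero $(\tilde t,\tilde x)\in\F_R^{1+d}$ with $\tilde t\ne0$.
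\end{lemma}

\begin{proof}
For given $d$ and given weight of $P$ this is a first-order statement about the ordered field $\F_R$. By the Tarski-Seidenberg principle~\cite{BCR}, such a statement holds in every real closed field if it holds in $\mathbb R$. So we may work over $\mathbb R$ and $\mathbb C$.

Suppose there is no such zero. Then $P(1,0)\ne0$, so $P$ may be taken monic in $t$. For real $x$, its nonzero roots $t=z$ are not real. Nonzero roots exist because $P(0,x)\not\equiv0$. Replacing $P$ by $\bar P$ if necessary, we may assume that the set of pairs $(z,x)$ with $x\in\mathbb R^d\setminus\{0\}$, $P(z,x)=0$ and ${\rm Im}\,z>0$ is nonempty. On this set consider
\[
y(z,x)=\arg z+\ln(|z|/|x|^2),\qquad0<\arg z<\pi .
\]
This function is invariant under $(z,x)\mapsto(s^2z,sx)$, $s>0$. On $|x|=1$ the roots are bounded, cannot approach a nonzero real number, and $y\to-\infty$ as $z\to0$. Hence $y$ attains a maximum $y_*$ at some $(z_*,x_*)$.

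For $x$ near $x_*$ let $z_1,\dots,z_k$ be the roots near $z_*$, counted with multiplicity, and put $y_i=y(z_i,x)\le y_*$. The sum $\sum y_i$ is smooth in $x$, since $\sum\ln z_i$ is a contour integral, and it is maximal at $x_*$. Therefore $0\le y_*-y_i\le{\rm const}\,|x-x_*|^2$.

The discriminant of $P$ in $t$ is a nonzero polynomial. Choose a closed ball $B_0$ on which its lowest Taylor form at $x_*$ has no zero. For small $s>0$ the roots are then simple on $x_*+sB_0$, and we may take $z_1$ smooth there. The oscillation of $y_1$ on this ball is $O(s^2)$, so $|\nabla y_1|=O(s)$ at some point of it.

On the other hand, write $\nabla\ln z_1=\xi+\ii\eta$ with real $\xi,\eta$. The vector $\nabla z_1=-\nabla P/\partial_tP$ has zero square, so $\xi\cdot\eta=0$ and $|\xi|=|\eta|$. Homogeneity gives $x\cdot\xi=2$ and $x\cdot\eta=0$. Since $\nabla y_1=\eta+\xi-2x/|x|^2$, we get $\eta\cdot\nabla y_1=|\eta|^2$. Thus $|\nabla y_1|\ge|\eta|=|\xi|\ge2/|x|$, a contradiction for small $s$.
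\end{proof}

\subsection{Absence of singularities}\label{sec35}

We now prove~(\ref{goal}). Fix $j$, put $X_r=(0;r^2,r)$, and let $M(r)$ be the maximum of $\|\partial_x^\beta\Psi_l\|_{X_r}$ over $|\beta|\le j$ and all $l$. By~(\ref{mero}) and $\rho(0)\ne0$, the limit of $M(r)$ as $r\to0$ is $\max\|\partial_x^\beta\Psi_l(0)\|$. By Lemma~\ref{L3}, $M(r)\le r^{-j}$, and this bound tends to 1 as $r\to1$. So it suffices to show that $M$ is nondecreasing.

Suppose it is not. The function $M$ is continuous and piecewise a monomial, so it decreases on some open interval. After shrinking the interval, $M(r)=\|\psi\|_{X_r}$ for one $\psi=\partial_x^\beta\Psi_l$, and the norms of a numerator and a denominator of $G=\psi\bar\psi$ are monomials in $r$. Fix $r$ in this interval. Then the leading part $\tilde G$ is homogeneous of negative weight. Hence its denominator, in lowest terms, has an irreducible homogeneous factor $P$.

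Take $\tau=\lambda^2$, and form $\omega_0,\omega$ from this $\psi$. By Lemma~\ref{L2} the reductions $\varpi_0=[\tau\omega_0]$ and $\varpi=[\lambda\omega]$ are defined. Differentiating~(\ref{eq}) and using the maximality of $\psi$, we get $\|\ii\partial_t\psi+\nabla^2\psi\|\le\|\psi\|/r$. Therefore
\begin{equation}\label{ric}
\ii\varpi_0+\nabla\cdot\varpi+\varpi\cdot\varpi=0,\qquad
\frac{d\tilde G}{\tilde G}=\Theta+\bar\Theta,
\end{equation}
where $\Theta=\varpi_0dt+\varpi\cdot dx$ is a closed form. We establish three properties of $P$.

\medskip
\emph{(i) $P$ is not a multiple of $t$.} Suppose $\varpi$ had a pole of order $k\ge1$ along $t=0$. Then~(\ref{zoom}) with weights $(1,0)$ would give $\|\omega\|\ge\theta^{-k}/r$ on the box $(0;\theta r^2,r)$, contrary to Lemma~\ref{L1}. So $\varpi$ has no pole along $t=0$. By~(\ref{ric}) the same holds for $\varpi_0$, for $d\tilde G/\tilde G$, and hence for $\tilde G$.

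\medskip
\emph{(ii) $P$ divides $\nabla P\cdot\nabla P$.} Suppose not. If $\Theta$ has a pole of order $k\ge1$ along $P=0$, then $d\Theta=0$ gives $dP\wedge P^k\Theta\equiv0$ modulo $P$. Thus $P^k\Theta\equiv\zeta\,dP$ with a rational function $\zeta\not\equiv0$ on $P=0$.

The term $\varpi\cdot\varpi$ in~(\ref{ric}) then has a pole of order exactly $2k$, while the other two terms have order at most $k+1$. So $k=1$. The coefficient of $P^{-2}$ is $(\zeta^2-\zeta)\nabla P\cdot\nabla P$, whence $\zeta\equiv1$.

In all cases, then, $\Theta$ has at most a simple pole along $P=0$, with residue 0 or 1. Applying the argument to $\bar P$ and conjugating, we find the same for $\bar\Theta$. So $d\tilde G/\tilde G$ has a nonnegative residue along $P=0$. This is impossible, because $\tilde G$ has a pole there.

\medskip
\emph{(iii) $P$ has no zero $(\tilde t,\tilde x)\in\F_R^{1+d}$ with $\tilde t\ne0$.} Suppose it has one. The homogeneous denominator of $\tilde G$ is not divisible by $t-\tilde t$, so the rational function $\Phi(y)=\tilde G(\tilde t,\tilde x+y)$ is defined. Let $w$ be the weight of $\tilde G$, and let $\sigma=(t/\tilde t)^{1/2}=1+\dots$, a formal series in $t-\tilde t$. Homogeneity gives
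\begin{equation}\label{hom}
\tilde G(t,x)=\sigma^w\,\Phi(x/\sigma-\tilde x).
\end{equation}
Expand $\Phi(sy)=\sum_ks^k\Phi_k(y)$ as a Laurent series in $s$. Each $\Phi_k$ is rational and homogeneous of degree $k$. If all $\Phi_k$ were polynomials, then~(\ref{hom}) would make $\tilde G$ a formal power series at $(\tilde t,\tilde x)$. A rational function with this property is regular at the point, contrary to $P(\tilde t,\tilde x)=0$.

So let $\Phi_k$ be the first term that is not a polynomial. Choose $\gamma$ with $|\gamma|>k$ and $\partial^\gamma\Phi_k\ne0$. This derivative annihilates the earlier terms, and $\partial^\gamma\Phi_k$ has negative degree. Give $t-\tilde t$ and $x-\tilde x$ the weights $3/2$ and 1. By~(\ref{hom}) the lowest-weight part of $\partial_x^\gamma\tilde G$ is $\partial^\gamma\Phi_k(x-\tilde x)$.

By~(\ref{zoom}) there is a box $X$, with $T=\theta^{3/2}r^2>R^2=\theta^2r^2$, on which $\partial_x^\gamma G$ has the leading part $\partial^\gamma\Phi_k(x)$. This function is not a polynomial, so it has nonzero derivatives of every order $N$. Hence, for suitable $\gamma'$ with $|\gamma'|=N$,
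\[
R^{-N}\|\partial_x^\gamma G\|_X=\|\partial_x^{\gamma+\gamma'}G\|_X\le T^{-(2|\beta|+|\gamma|+N)/2}.
\]
The inequality comes from Lemma~\ref{L3} and the Leibniz rule. Since $R<\sqrt T$, it fails for large $N$. This proves (iii).

\medskip
Properties (i)--(iii) contradict Lemma~\ref{L4}. So $M$ is nondecreasing, which proves~(\ref{goal}) and with it the estimate~(\ref{main}).

\section{Schr\"odinger-Pauli equation}\label{sec4}

We return to ordinary functions on $\Omega$. Let $\psi,\psi'$ be any space-time derivatives of components of a branch. The product $G=\psi\bar\psi'$ is single-valued on $\Omega_+$. We first show that every such product extends smoothly to $\Omega$.

Let $\rho$ vanish at $p$ to order exactly $k$ in space-time. Choose linear coordinates in which its $k$-th derivative along each axis is nonzero at $p$, and hence bounded away from zero on a small cube. On each segment of the cube parallel to an axis, the zeros of $\rho$ are isolated and have order at most $k$. By~(\ref{mero}), $G$ is a smooth function divided by a power of $\rho$, so on the segment it has at worst poles of integer order. The estimate~(\ref{main}) gives $G=O(\rho^{-\delta})$ with $\delta<1/k$, which excludes them. Thus $G$ is smooth along every such segment.

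The sublevel estimate~\cite{CCW} says that if $|f^{(k)}|\ge c>0$ on an interval, then $\{|f|\le s\}$ has length at most $C_k(s/c)^{1/k}$. Hence $\rho^{-\delta}$ is integrable on the cube. The derivatives of $G$ are sums of products of the same kind, so they are integrable too. Integration by parts along the segments shows that they coincide with the distributional derivatives. By the Sobolev embedding theorem, $G$ extends smoothly.

Next we build the spinor near $p$. Some derivative of $\rho$ is nonzero at $p$, so by the Leibniz rule some product $\psi\bar\psi'$ is nonzero there. Since $|\psi\bar\psi'|^2=|\psi|^2|\psi'|^2$, the smooth function $g=|\psi|^2$ is positive on a ball about $p$. The form ${\rm Im}(\bar\psi\,d\psi)/g$ is smooth on this ball. It is closed, because on the dense set $\Omega_+$ it equals $d\arg\psi$. Write it as $d\vartheta$ and put
\begin{equation}\label{lift}
\hat\Psi=g^{-1/2}\,(\Psi\bar\psi)\exp(\ii\vartheta).
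\end{equation}
This spinor is smooth on the whole ball. On $\Omega_+$ it equals $\Psi\exp\ii(\vartheta-\arg\psi)$, which is locally a branch times a constant phase. By density it satisfies~(\ref{eq}) on the ball.

To join these local solutions we use the following fact.

\begin{lemma}\label{L5}
Let two smooth spinors on a connected open set have no zero of infinite order, and let them differ off their zeros by a locally constant phase factor. Then the factor is constant.
\end{lemma}

\begin{proof}
Near any point some derivative $\psi$ of a component of the first spinor is nonzero. Let $\psi'$ be the same derivative of the second. The smooth function $\psi'/\psi$ equals the phase factor on a dense open set, so its differential vanishes.
\end{proof}

The solutions~(\ref{lift}) therefore differ by constant phases on overlapping balls. Any one of them can be continued along every path in $\Omega$, and the result depends only on the homotopy class of the path. Since $\Omega$ is simply connected, we obtain a single-valued spinor, unique up to a constant phase by Lemma~\ref{L5}. This proves the direct part of the main result.

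\begin{theorem}
For every regular flow on $\Omega=I\times D$, with $D$ simply connected, the viscous force is a gradient, $\vec f_\nu=-\nabla W$, and there is a spinor $\Psi\in C^\infty(\Omega;\mathbb C^2)$ that represents the flow in the sense of~(\ref{fields}) and satisfies
\begin{equation}\label{Pauli}
\ii\hbar\,\partial_t\Psi=\Bigl(\frac1{2m}(-\ii\hbar\nabla-e\vec A)^2+e\phi+U+W-\mu\,\vec\sigma\cdot\vec B\Bigr)\Psi
\end{equation}
on all of $\Omega$, including the nodes. For given $W$ it is unique up to a constant phase.

For $\nu=0$ and $W=0$, formulas~(\ref{fields}) give a bijection between regular flows and those smooth solutions of~(\ref{Pauli}), modulo constant phases, for which no $\Psi(t,\cdot)$ has a zero of infinite order.
\end{theorem}

It remains to check the converse contained in the last sentence. For such a solution (R1) and (R2) are evident, and~(\ref{MH}) follows from~(\ref{berry}). For a real vector $\vec w\perp\vec n$, the spinor $(\vec w\cdot\vec\sigma)\chi$ is orthogonal to $\chi$ and has length $|\vec w|$. So~(\ref{ident}) splits into (\ref{cont}), (\ref{spin}) and $\mathcal E=0$. Then~(\ref{gradE}) holds, and it is Eq.~(\ref{NS}).

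For a flow without nodes, with uniform spin and $\nabla\times\vec B=0$, Eq.~(\ref{MH}) gives $\nabla^2\vec v=\nabla(\nabla\cdot\vec v)$. We may then take $W=-m\nu\nabla\cdot\vec v=m\nu D_t\ln\rho$. This is the additional potential of~\cite{Sbitnev}, whose equation is thus recovered as a special case.

\section{Quantized circulation and uniqueness of the flow}\label{sec5}

\subsection{Circulation}\label{sec51}

Let $\mathcal C$ be a closed curve in $\{\rho(t,\cdot)>0\}$. By the theorem, $\chi=\Psi/\sqrt\rho$ maps it to a closed curve on the sphere $\mathcal S^3$, which bounds a disc. Stokes' theorem and~(\ref{berry}) give
\begin{equation}\label{quant}
\oint_{\mathcal C}(m\vec v+e\vec A)\cdot d\vec r\;\in\;\frac\hbar2\,\Sigma+2\pi\hbar\,\mathbb Z ,
\end{equation}
where $\Sigma$ is the oriented solid angle, modulo $4\pi$, enclosed by the image of $\mathcal C$ under $\vec n$. For uniform spin this is the condition postulated in~\cite{Tak52}. Here it holds automatically for every regular flow.

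\subsection{The initial value problem}\label{sec52}

Let $\nu=0$ and $D=\mathbb R^3$, and let $\vec A,\phi,U$ be bounded together with all their derivatives. \emph{Two regular flows with bounded total mass that agree at one instant agree at all times.}

Indeed, at that instant their spinors differ off the nodes by a locally constant phase. By Lemma~\ref{L5}, applied in space, the phase is constant, so we may take the spinors equal at that instant. Their difference $\Xi$ solves~(\ref{Pauli}) and is bounded in $L^2$, hence is Lipschitz in time with values in $H^{-2}$.

For these potentials the Cauchy problem for~(\ref{Pauli}) is solvable in every Sobolev space $H^s$, in both directions of time~\cite{Kato}. Take a solution whose value at another instant is an arbitrary test function. Its scalar product with $\Xi$ is constant in time, and therefore zero. Thus $\Xi=0$. The argument allows nodal surfaces that divide space into separate regions.

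\subsection{Examples}\label{sec53}

Regular flows are plentiful. Every smooth solution of the Pauli equation that is, at each instant, real-analytic in $x$ and not identically zero gives one. So does every stationary state in smooth static potentials, by Aronszajn's theorem that a nonzero solution of $|\nabla^2\Psi|\le C(|\nabla\Psi|+|\Psi|)$ on a domain has no zero of infinite order~\cite{Aronszajn}.

The next two examples, adapted from~\cite{Wal1,Wal2,RP}, show that the hypotheses are needed. In both, $\nu$, $\vec A$ and $\phi$ vanish and $\vec n$ is constant.

\emph{Finitely many derivatives do not suffice.} For $U=\hbar^2r^2/2m$ take the branches
\[
(x+\ii y)^a\exp\bigl(-r^2/2-\ii(a+\tfrac32)\hbar t/m\bigr)
\]
with non-integer $a>0$. The flow has finite mass and energy, and $\rho$ vanishes only as the power $2a$ of the distance to the axis. The fields $\rho$, $\rho\vec v$, $\rho\vec n$ are of class $C^k$ whenever $k<2a-1$. Yet the circulation is $2\pi\hbar a$, in violation of~(\ref{quant}). Since $a$ is arbitrarily large, no $C^k$ can replace $C^\infty$. If the axis is removed from $D$, the flow becomes regular, so simple connectedness cannot be dropped either.

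\emph{Zeros of infinite order cannot be admitted.} Let $\psi_1,\psi_2$ be free waves whose values at $t=0$ are nonzero test functions with disjoint supports. Take the flow of $\psi_1+\psi_2$ for $t\le0$ and the flow of $\psi_1-\psi_2$ for $t\ge0$. The interference terms in $\rho$ and $\rho\vec v$ vanish to infinite order on $t=0$, so (R1) and the fluid equations hold.

For $t\ne0$ the waves are analytic in $x$, so (R2) fails at a single instant only. By the uniqueness part of the theorem, a wave function for this flow would equal $c_-(\psi_1+\psi_2)$ for $t<0$ and $c_+(\psi_1-\psi_2)$ for $t>0$, with $|c_\pm|=1$. Continuity at $t=0$ requires $c_-=c_+$ and $c_-=-c_+$, which is impossible.

\section{Conclusion}\label{sec6}

For regular flows the local equations of the spinning fluid imply the Schr\"odinger-Pauli equation for a single-valued spinor, across nodal sets of any shape. Without viscosity the two descriptions are equivalent. Quantization of circulation then needs no separate postulate: it follows from the smoothness of the densities of mass, momentum and spin and from the finite order of the zeros.

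The continuation through the nodes uses only Eq.~(\ref{eq}), condition (R2), and the smoothness of $\Psi\Psi^\dagger$ and $\Psi^\dagger\nabla\Psi$. It therefore applies equally to the scalar Madelung equations, to higher spins, and to many particles in a simply connected configuration space.

One restriction should be kept in view. When $\nu\ne0$, condition (R1) includes smoothness of the viscous force. This is automatic for smooth $\nu$ and smooth flows without nodes, but at nodes it is an additional assumption. A viscous force that is singular there would make the coefficient $b_0$ in~(\ref{eq}) singular, and our proof does not cover that case.

\begin{thebibliography}{99}
\bibitem{Sbitnev} V. I. Sbitnev, Hydrodynamics of superfluid quantum space: particle of spin-1/2 in a magnetic field, Quantum Stud.: Math. Found. (2017), DOI 10.1007/s40509-017-0119-9; arXiv:1708.03594.
\bibitem{Tak55} T. Takabayasi, The vector representation of spinning particle in the quantum theory, I, Prog. Theor. Phys. {\bf 14}, 283 (1955).
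\bibitem{BST} D. Bohm, R. Schiller, J. Tiomno, A causal interpretation of the Pauli equation (A), Nuovo Cimento Suppl. {\bf 1}, 48 (1955).
\bibitem{Tak52} T. Takabayasi, On the formulation of quantum mechanics associated with classical pictures, Prog. Theor. Phys. {\bf 8}, 143 (1952).
\bibitem{Wal1} T. C. Wallstrom, Inequivalence between the Schr\"odinger equation and the Madelung hydrodynamic equations, Phys. Rev. A {\bf 49}, 1613 (1994).
\bibitem{Wal2} T. C. Wallstrom, On the initial-value problem for the Madelung hydrodynamic equations, Phys. Lett. A {\bf 184}, 229 (1994).
\bibitem{RP} M. Reddiger, B. Poirier, Towards a mathematical theory of the Madelung equations, J. Phys. A {\bf 56}, 193001 (2023); arXiv:2207.11367.
\bibitem{SY} N. Sato, M. Yamada, Quantum--fluid correspondence for systems of nonrelativistic spin-$\frac12$ particles, arXiv:2605.18247 (2026).
\bibitem{KM} B. Khesin, K. Modin, Madelung hydrodynamics and Poisson geometry of wave functions, arXiv:2607.01024 (2026).
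\bibitem{AMZ} P. Antonelli, P. Marcati, H. Zheng, Genuine hydrodynamic analysis to the 1-D QHD system: existence, dispersion and stability, arXiv:1910.08104 (2019).
\bibitem{Bianchini} S. Bianchini, Exact integrability conditions for cotangent vector fields, arXiv:2110.04628 (2021).
\bibitem{Schmelzer} I. Schmelzer, An answer to the Wallstrom objection against Nelsonian stochastics, arXiv:1101.5774 (2011).
\bibitem{MerminHo} N. D. Mermin, T.-L. Ho, Circulation and angular momentum in the A phase of superfluid helium-3, Phys. Rev. Lett. {\bf 36}, 594 (1976).
\bibitem{LR} A. H. Lightstone, A. Robinson, \emph{Nonarchimedean Fields and Asymptotic Expansions} (North-Holland, 1975).
\bibitem{Lux} W. A. J. Luxemburg, On a class of valuation fields introduced by A. Robinson, Israel J. Math. {\bf 25}, 189 (1976).
\bibitem{CD} G. Cherlin, M. A. Dickmann, Real closed rings II. Model theory, Ann. Pure Appl. Logic {\bf 25}, 213 (1983).
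\bibitem{Kedlaya} K. S. Kedlaya, \emph{$p$-adic Differential Equations} (Cambridge University Press, 2010).
\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry} (Springer, 1998).
\bibitem{CCW} A. Carbery, M. Christ, J. Wright, Multidimensional van der Corput and sublevel set estimates, J. Amer. Math. Soc. {\bf 12}, 981 (1999).
\bibitem{Kato} T. Kato, Linear evolution equations of ``hyperbolic'' type, J. Fac. Sci. Univ. Tokyo Sect. I {\bf 17}, 241 (1970).
\bibitem{Aronszajn} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, J. Math. Pures Appl. {\bf 36}, 235 (1957).
\end{thebibliography}

\end{document}
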